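\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Si}{\mathsf{S}}
\newcommand{\Rl}{\mathsf{R}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\UnM}{\mathsf{U}^{\downarrow}}
\newcommand{\RlM}{\mathsf{R}^{\downarrow}}
\newcommand{\bec}{{\bigtriangleup}}
\newcommand{\NB}{\mathcal{B}}
\newcommand{\mdr}{\models_{\RR}}
\newcommand{\mdz}{\models_{\ZZ}}
\newcommand{\mdt}{\models_{\TT}}
\newcommand{\etaR}{\eta^{\RR}_{\delta}}
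\newcommand{\etaA}{\widehat{\eta}^{\,\RR}_{\delta}}
\newcommand{\etaZ}{\eta^{\ZZ}_{\delta}}
\newcommand{\Ov}{\mathrm{O}_{\delta}}

\title{Sampling Invariance for Metric Temporal Logic:\\
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the sampling invariance theorem of Furia
and Rossi, which carries flat Metric Temporal Logic (MTL) formulas from slowly
varying continuous-time signals to their samples, and back.
The proof rests on one monotone map that rounds every instant to a sampling
instant where the signal has the same value.
The direction from discrete to continuous time is proved exactly as published,
and for arbitrarily nested formulas too.
The other direction is shown to be false as published, because of its clause
for the \emph{release} operator.
It is proved for all flat formulas once that clause is amended, and the
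amendment changes the meaning of the clause only where the published one is
unsound.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:introduction}

A digital controller sees its physical environment only at the ticks of a
clock, while the requirements on that environment speak of all instants.
Reasoning about the two together calls for rules that turn properties of a
signal into properties of its samples, and conversely.

Furia and Rossi \cite{FR10} give such rules for Metric Temporal Logic
(MTL \cite{Koy90}).
They consider \emph{non-Berkeley} signals, which keep each value for at least
one sampling period, and define two syntactic translations, called
\emph{canonical adaptations}.
Their main theorem \cite[Theorem~15]{FR10} makes two claims about every
\emph{flat} formula, that is, one without nested temporal
operators.\footnote{Statements and numbering are those of the second arXiv
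version of \cite{FR10}.}
If a signal satisfies the formula, its samples satisfy the adapted formula
(\emph{closure under sampling}).
If the samples satisfy the formula, the signal satisfies the adapted formula
(\emph{closure under inverse sampling}).
The second claim takes most of the work.
Its proof establishes the adapted formula at the sampling instants, tracks how
far it persists to the right and to the left of each, and excludes gaps by
analyzing the points where the signal changes.

Our proof starts from an arbitrary real instant $t$ and consults a single
sampling instant $r(t)$.
The map $r$ is monotone, preserves the value of the signal, and does not
depend on the formula.
With it, each claim is a structural induction with a few lines per operator.

The theorem cannot be proved verbatim, because one of its clauses is wrong.
What we prove is the following.
\begin{itemize}
\item Closure under inverse sampling holds with the published adaptation, for
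\emph{all} MTL formulas, flat or not (Theorem~\ref{th:main}).
\item Closure under sampling is \emph{false} with the published adaptation,
for every sampling period (Proposition~\ref{prop:false}).
It holds for all flat formulas if \emph{release} and its past counterpart are
translated, at positive distances, into their ``matching'' variants
(Theorem~\ref{th:main}).
This essentially restores a clause from earlier work of Furia, Pradella, and
Rossi \cite{FPR08a,FPR08b}.
No interval is relaxed, and whenever the published translation of a
\emph{release} formula preserves its truth at sampling instants, the amended
translation is equivalent to it (Proposition~\ref{prop:minimal}).
\end{itemize}
No result of \cite{FR10}, or of any other paper, is used in the proofs.

Section~\ref{sec:mtl} fixes the logic.
Section~\ref{sec:sampling} defines sampling invariance and contains the
counterexamples and the proof, which is all in Section~\ref{sec:proof}.
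Section~\ref{sec:verification} draws the consequences for verification,
Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:conclusion} concludes.

\section{Metric Temporal Logic} \label{sec:mtl}

The definitions in this section are those of \cite{FR10}.
We write $\langle l,u\rangle$ for an interval that may be open or closed at
either end.
Endpoints may be negative or infinite, and infinite endpoints are unaffected
by rounding, shifting, and scaling.
The interval $[t,x)$ is empty when $x\le t$.

\subsection{Behaviors}

Fix a set $\mathcal{P}$ of propositional letters, and let $\TT$ be $\RR$
(dense time) or $\ZZ$ (discrete time).

\begin{definition}[Behaviors and non-Berkeleyness]
A \emph{behavior} over $\TT$ is a function $b:\TT\to 2^{\mathcal{P}}$.
A behavior over $\RR$ is \emph{non-Berkeley} for $\delta>0$ if each maximal
interval on which it is constant includes a closed interval of length
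$\delta$.
We write $\NB_\delta$ for the set of these behaviors.
\end{definition}

\subsection{MTL: Syntax and Semantics}

\begin{definition}[MTL formulas]
With $\pi$ ranging over Boolean combinations of letters and $I$ over
intervals, the formulas are
\[
\phi ::= \pi \mid \phi_1\wedge\phi_2 \mid \phi_1\vee\phi_2
\mid \Un_I(\phi_1,\phi_2) \mid \Rl_I(\phi_1,\phi_2)
\mid \Si_I(\phi_1,\phi_2) \mid \Tr_I(\phi_1,\phi_2).
\]
A formula is \emph{flat} if all arguments of its modalities are propositional,
and \emph{discrete-endpoint} if all its finite endpoints are
integers.\footnote{In \cite{FR10} finite endpoints are rational. We have no
need of this restriction.}
\end{definition}

\begin{definition}[MTL semantics]
Let $b$ be a behavior over $\TT$, and let $t,x,y$ range over $\TT$.
The relation $b(t)\mdt\phi$, read ``$\phi$ holds at $t$'', is the usual one
for propositional formulas, $\wedge$, and $\vee$.
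\begin{itemize}
\item \emph{Until}: $\Un_I(\phi_1,\phi_2)$ holds at $t$ iff, for some
\emph{witness} $x$ with $x-t\in I$, $\phi_2$ holds at $x$ and $\phi_1$ holds
at every $y\in[t,x)$.
\item \emph{Release}: $\Rl_I(\phi_1,\phi_2)$ holds at $t$ iff, for every $x$
with $x-t\in I$, $\phi_2$ holds at $x$ or $\phi_1$ holds at some $y\in[t,x)$.
\item \emph{Since} $\Si_I$ and \emph{trigger} $\Tr_I$ are their respective
mirror images, with $t-x$ in place of $x-t$ and $(x,t]$ in place of $[t,x)$.
\end{itemize}
We write $b\mdt\phi$, and call $b$ a \emph{model} of $\phi$, if $\phi$ holds
at every $t\in\TT$.
\end{definition}

Negation is available through the duality between $\Un,\Si$ and $\Rl,\Tr$.
We use the following derived operators, and their mirror images:
\begin{align*}
\Box_I\phi &\triangleq \Rl_I(\bot,\phi), \\
\UnM_I(\phi_1,\phi_2) &\triangleq \Un_I(\phi_1,\phi_2\wedge\phi_1), \\
\RlM_I(\phi_1,\phi_2) &\triangleq \Rl_I(\phi_1,\phi_2\vee\phi_1), \\
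\bec\phi &\triangleq \phi \vee \Un_{(0,\infty)}(\phi,\top)
   \vee \bigl(\neg\phi\wedge\Rl_{(0,\infty)}(\phi,\bot)\bigr).
\end{align*}
The second and third are the \emph{matching} variants of \emph{until} and
\emph{release}.
About $\bec$ we need one fact, for nonempty bounded sets $A\subseteq\RR$:
\begin{equation} \label{eq:inf}
\text{if $\phi$ holds throughout $A$, then $\bec\phi$ holds at $\inf A$.}
\end{equation}
Indeed, if $\phi$ fails at $\inf A$, then it holds at points arbitrarily close
on the right, which gives the last disjunct of $\bec\phi$.

\section{Sampling Invariance} \label{sec:sampling}

\subsection{Definitions}

\begin{definition}[Canonical sampling]
The \emph{sampling} of a dense-time behavior $b$, with period $\delta>0$ and
origin $z\in\RR$, is the discrete-time behavior
$\sigma_{\delta,z}[b]:k\mapsto b(z+k\delta)$.
\end{definition}

An \emph{$\RR$-to-$\ZZ$ adaptation} $\upsilon^{\RR}$ maps formulas to
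discrete-endpoint formulas, and a \emph{$\ZZ$-to-$\RR$ adaptation}
$\upsilon^{\ZZ}$ goes the other way.

\begin{definition}[Sampling invariance \cite{FR10}]
Fix $\delta$, $\upsilon^{\RR}$, and $\upsilon^{\ZZ}$.
\begin{itemize}
\item A formula $\phi$ is \emph{closed under sampling} if, for all
$b\in\NB_\delta$ and $z\in\RR$,
\[ b\mdr\phi \quad\text{implies}\quad
   \sigma_{\delta,z}[b]\mdz\upsilon^{\RR}[\phi]. \]
\item A discrete-endpoint formula $\phi$ is \emph{closed under inverse
sampling} if, for all $b\in\NB_\delta$ and $z\in\RR$,
\[ \sigma_{\delta,z}[b]\mdz\phi \quad\text{implies}\quad
   b\mdr\upsilon^{\ZZ}[\phi]. \]
\end{itemize}
A formula is \emph{sampling invariant} if it has the first property and, in
case it is discrete-endpoint, also the second.
\end{definition}

\subsection{Illustrative Examples}

One behavior shows both the idea of the proof and the trouble with
\emph{release}.
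Take $\delta=1$ and $z=0$, and let $b\in\NB_1$ make $\pp$ false exactly on
$[-\frac14,\frac54)$.
In its sampling, $\pp$ is false exactly at $0$ and $1$.

\begin{example}[Rounding]
Rounding down does not preserve the value of $b$ at $\frac54$, and rounding up
does not preserve it at $-\frac12$.
But we may let the behavior choose the direction, and send
\[
[-1,-\tfrac14)\mapsto -1,\qquad [-\tfrac14,1)\mapsto 0,\qquad
[1,\tfrac54)\mapsto 1,\qquad [\tfrac54,3)\mapsto 2,
\]
rounding down elsewhere.
This map preserves the value of $b$ and the order $\le$, and it moves every
instant by less than $1$.
\end{example}

\begin{example}[Release] \label{ex:release}
The formula $\Rl_{[2,2]}(\pp,\bot)$ holds at $t$ iff $\pp$ holds somewhere in
$[t,t+2)$.
It holds everywhere over $b$, since $\pp$ is false for only $\frac32$ time
units.
Over the sampling it fails at $0$.
The instants of $[0,2)$ where $\pp$ holds all round to $2$, which is just
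outside the window.
The matching variant $\RlM_{[2,2]}(\pp,\bot)$ admits that endpoint, and it
holds everywhere over the sampling.
\end{example}

\subsection{Sampling Invariance for MTL}

\subsubsection{Canonical Adaptations}

The canonical adaptations $\etaR$ and $\etaZ$ of \cite{FR10} fix propositional
formulas and commute with $\wedge$ and $\vee$.
Their clauses for the future modalities are below, where $\phi_i'$ is the
image of $\phi_i$ under the adaptation being defined.
The past clauses are the mirror images.
\begin{align*}
\etaR[\Un_{\langle l,u\rangle}(\phi_1,\phi_2)]
 &\triangleq \Un_{[\lfloor l/\delta\rfloor,\lceil u/\delta\rceil]}
    (\phi_1',\phi_2'),\\
\etaR[\Rl_{I}(\phi_1,\phi_2)]
 &\triangleq \Rl_{J}(\phi_1',\phi_2'),
   \quad\text{where } J=\{n\in\ZZ \mid n\delta\in I\},\\[1ex]
\etaZ[\Un_{[l,u]}(\phi_1,\phi_2)]
 &\triangleq \Un_{((l-2)\delta,(u+1)\delta)}(\phi_1',\bec\phi_2'),\\
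\etaZ[\UnM_{[l,u]}(\phi_1,\phi_2)]
 &\triangleq \UnM_{((l-1)\delta,(u+1)\delta)}(\phi_1',\phi_2'),\\
\etaZ[\Rl_{[l,u]}(\phi_1,\phi_2)]
 &\triangleq \Rl_{[(l+1)\delta,(u-1)\delta]}(\phi_1',\phi_2').
\end{align*}
As in \cite{FR10}, discrete intervals are written in closed form, and $\etaZ$
has a separate, tighter clause for matching \emph{until}.
The integer interval $J$ is described there by floors and ceilings, according
to the brackets of $I$; in every case the result is the set above.

Theorem~15 of \cite{FR10} asserts that, for every $\delta>0$, every flat
formula is sampling invariant with respect to $\etaR$ and $\etaZ$.
Example~\ref{ex:release} refutes this, because for $\delta=1$ the adaptation
$\etaR$ leaves $\Rl_{[2,2]}(\pp,\bot)$ unchanged.\footnote{The faulty step ends
the \emph{release} case of closure under sampling in \cite{FR10}. From an
occurrence of $\pi_1$ at a real distance in $[0,\delta d')$, it infers one at
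an integer distance in $[0,d')$. Only $[0,d']$ follows.}
Nor can the clause be rescued by another choice of interval, short of
discarding all positive distances.

\begin{proposition}[Failure of the published statement] \label{prop:false}
Let $\pp$ hold in $b$ exactly on $(0,\infty)$, with all other letters false.
Let $\delta>0$, let $I$ be any interval, and let $K$ be any integer interval
that contains some $n>0$.
Then $b\in\NB_\delta$ and
\[
b\mdr\pp\vee\Rl_I(\pp,\neg\pp),
\qquad\text{but}\qquad
\sigma_{\delta,0}[b]\not\mdz\pp\vee\Rl_K(\pp,\neg\pp).
\]
In particular, $\pp\vee\Rl_{[0,\infty)}(\pp,\neg\pp)$ is not closed under
sampling with respect to $\etaR$, for any $\delta$.
\end{proposition}
\begin{proof}
Both constancy intervals of $b$ are unbounded.
At $t>0$ the first disjunct holds.
At $t\le0$ the second does: $\neg\pp$ holds at every $x\le0$, and for $x>0$,
$\pp$ holds at $x/2\in[t,x)$.
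In the sampling, $\pp$ is false at $1-n,\dots,0$ and true at $1$, so both
disjuncts fail at $1-n$.
\end{proof}

We therefore define the \emph{amended} adaptation $\etaA$.
It has the same clauses as $\etaR$, except that \emph{release} (and
symmetrically \emph{trigger}) becomes matching at positive distances:
\[
\etaA[\Rl_I(\phi_1,\phi_2)] \ \triangleq\
\Rl_{J\cap(-\infty,0]}(\phi_1',\phi_2')\ \wedge\
\RlM_{J\cap[1,\infty)}(\phi_1',\phi_2').
\]
Erasing the arrow gives back the published clause, up to equivalence.

\subsubsection{Flat MTL is Sampling Invariant} \label{sec:proof}

A \emph{rounding} for a dense-time behavior $b$ is a nondecreasing map
$r:\RR\to\ZZ$ that fixes every integer and satisfies $b(r(t))=b(t)$ for all
$t$.

\begin{lemma}[Rounding] \label{lem:rounding}
Every $b\in\NB_1$ has a rounding.
Every rounding $r$ satisfies, for all $t,x\in\RR$,
\begin{gather}
\lfloor t\rfloor\le r(t)\le\lceil t\rceil,
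   \quad\text{hence}\quad |r(t)-t|<1; \label{eq:near}\\
[r(t),r(x))\cap\ZZ\ \subseteq\ r\bigl([t,x)\bigr)\ \subseteq\ [r(t),r(x)].
   \label{eq:image}
\end{gather}
\end{lemma}
\begin{proof}
Put $r(t)=\lfloor t\rfloor$ if $b$ is constant on $[\lfloor t\rfloor,t]$, and
$r(t)=\lceil t\rceil$ otherwise.
This map fixes the integers.
It is nondecreasing, because on each $[n,n+1]$ it equals $n$ on an initial
segment and $n+1$ on the rest.
The maximal constancy interval around $t$ contains an integer, so by convexity
it contains $\lfloor t\rfloor$ or $\lceil t\rceil$.
Hence it contains $r(t)$, and $b(r(t))=b(t)$.

Monotonicity gives \eqref{eq:near} and the right inclusion in
\eqref{eq:image}.
For the left inclusion, take an integer $j\in[r(t),r(x))$ and put
$y=\max(t,j)$.
Then $r(y)=\max(r(t),j)=j<r(x)$, so $y\in[t,x)$.
\end{proof}

\begin{theorem}[Sampling invariance] \label{th:main}
Let $\delta>0$.
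\begin{enumerate}
\item Every flat formula is closed under sampling with respect to $\etaA$.
\item Every discrete-endpoint formula, flat or not, is closed under inverse
sampling with respect to $\etaZ$.
\end{enumerate}
In particular, every flat formula is sampling invariant with respect to
$\etaA$ and $\etaZ$.
\end{theorem}

\begin{proof}
Let $b\in\NB_\delta$ and $a=\sigma_{\delta,z}[b]$.
Replacing $b$ by $t\mapsto b(z+t\delta)$ and dividing all dense-time intervals
by $\delta$, we may assume $\delta=1$ and $z=0$.
Let $r$ be a rounding for $b$, so that $b(t)=a(r(t))$.
The two parts follow from
\begin{align}
b(k)\mdr\phi \quad&\text{implies}\quad a(k)\mdz\etaA[\phi]
   &&(k\in\ZZ,\ \phi\text{ flat}), \tag{A}\label{eq:A}\\
a(r(t))\mdz\phi \quad&\text{implies}\quad b(t)\mdr\etaZ[\phi]
   &&(t\in\RR), \tag{B}\label{eq:B}
\end{align}
which we prove by induction on $\phi$.
Both are immediate for propositional formulas, and both pass to conjunctions
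and disjunctions.
Reversing time exchanges past and future modalities and turns $r$ into the
rounding $t\mapsto-r(-t)$, so it is enough to treat the future ones.

\medskip\noindent\textbf{Closure under sampling \eqref{eq:A}.}
\begin{itemize}
\item $\phi=\Un_{\langle l,u\rangle}(\pi_1,\pi_2)$.
Let $x$ be a dense-time witness at $k$.
Then $\pi_2$ holds at $r(x)$, and
$\lfloor l\rfloor\le r(x)-k\le\lceil u\rceil$ by \eqref{eq:near}.
By \eqref{eq:image}, each integer in $[k,r(x))$ is $r(y)$ for some
$y\in[k,x)$, so $\pi_1$ holds there.
Thus $r(x)$ is a discrete-time witness.

\item $\phi=\Rl_I(\pi_1,\pi_2)$.
Suppose $\pi_2$ fails at an integer $m$ with $m-k\in I$.
Then $\pi_1$ holds at some real $y\in[k,m)$.
So $m>k$ and $\pi_1$ holds at $r(y)\in[k,m]$, which is what $\etaA[\phi]$
requires.
\end{itemize}

\noindent\textbf{Closure under inverse sampling \eqref{eq:B}.}
Put $k=r(t)$ and $\phi_i'=\etaZ[\phi_i]$.
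By \eqref{eq:near}, $|t-k|<1$.
By induction, $\phi_i'$ holds at $y$ in $b$ whenever $\phi_i$ holds at $r(y)$
in $a$.
\begin{itemize}
\item $\phi=\Un_{[l,u]}(\phi_1,\phi_2)$.
Let $m$ be a discrete-time witness at $k$, and put $x=\inf r^{-1}(m)$.
By \eqref{eq:near}, $x\in[m-1,m]$, so $l-2<x-t<u+1$.
Since $\phi_2'$ holds throughout $r^{-1}(m)$, \eqref{eq:inf} gives
$\bec\phi_2'$ at $x$.
Each $y\in[t,x)$ has $k\le r(y)<m$, so $\phi_1'$ holds at $y$.
Thus $x$ is a dense-time witness.

\item $\phi=\UnM_{[l,u]}(\phi_1,\phi_2)$.
Let $m$ be a discrete-time witness at $k$.
Then $l-1<m-t<u+1$, and $\phi_2'\wedge\phi_1'$ holds at $m$.
Each $y\in[t,m)$ has $k\le r(y)\le m$, so $\phi_1'$ holds at $y$.
Thus $m$ is also a dense-time witness.

\item $\phi=\Rl_{[l,u]}(\phi_1,\phi_2)$.
Let $x-t\in[l+1,u-1]$.
By \eqref{eq:near}, the integer $r(x)-k$ differs from $x-t$ by less than $2$,
so it lies in $[l,u]$.
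Hence $\phi_2$ holds at $r(x)$, or $\phi_1$ holds at an integer in $[k,r(x))$,
which by \eqref{eq:image} is $r(y)$ for some $y\in[t,x)$.
Accordingly, $\phi_2'$ holds at $x$ or $\phi_1'$ holds at $y$.
\qedhere
\end{itemize}
\end{proof}

Non-Berkeleyness was used only to place a sampling instant in each maximal
constancy interval, so \eqref{eq:A} and \eqref{eq:B} hold under that weaker
hypothesis.

\subsubsection{The Amendment is Minimal}

It remains to compare Theorem~\ref{th:main} with the published statement.
For a large class of formulas the two coincide.

\begin{corollary}
Let $\phi$ be flat, and suppose that $\pi_1\Rightarrow\pi_2$ is a tautology
for each subformula $\Rl_I(\pi_1,\pi_2)$ or $\Tr_I(\pi_1,\pi_2)$.
Then $\phi$ is sampling invariant with respect to the published adaptations
$\etaR$ and $\etaZ$.
This covers all flat formulas written with $\Un$, $\Box$, $\RlM$, and their
past counterparts.
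\end{corollary}
\begin{proof}
Here $\pi_2\vee\pi_1$ is equivalent to $\pi_2$, so $\etaA[\phi]$ is equivalent
to $\etaR[\phi]$.
\end{proof}

More generally, the amendment alters the translation of a modality only if the
published translation violates implication \eqref{eq:A}, which is also the
inductive claim of \cite{FR10}.

\begin{proposition}[Minimality] \label{prop:minimal}
Let $\phi$ be $\Rl_I(\pi_1,\pi_2)$ or $\Tr_I(\pi_1,\pi_2)$.
Either $\etaR[\phi]$ and $\etaA[\phi]$ hold at the same instants of every
discrete-time behavior, or there is $b\in\NB_\delta$ with $b(0)\mdr\phi$ and
$\sigma_{\delta,0}[b](0)\not\mdz\etaR[\phi]$.
\end{proposition}
\begin{proof}
By symmetry and scaling, take $\phi=\Rl_I(\pi_1,\pi_2)$ and $\delta=1$.
Clearly $\etaR[\phi]$ implies $\etaA[\phi]$.
Suppose the converse fails in a behavior $a$, say at instant $0$.
Then, for some integer $m\in I$, $\pi_2$ fails at $m$ and $\pi_1$ fails
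throughout $[0,m)$.
Since $\etaA[\phi]$ holds at $0$, we have $m>0$ and $\pi_1$ holds at $m$.

Let $n$ be the least positive integer in $I$.
Define $b\in\NB_1$ by $b(t)=a(0)$ for $t\le n-1$ and $b(t)=a(m)$ for $t>n-1$.
In the sampling of $b$, $\pi_2$ fails at $n$ and $\pi_1$ fails before $n$, so
$\etaR[\phi]$ fails at $0$.
To see that $b(0)\mdr\phi$, take $x\in I$.
If $x>n-1$, then $\pi_1$ holds somewhere in $[0,x)$.
If $x\le n-1$, then $n-1\in I$ by convexity, so $n=1$ and $0\in I$.
The first conjunct of $\etaA[\phi]$ then makes $a(0)$ satisfy $\pi_2$, and
$b(x)=a(0)$.
\end{proof}

\section{Verification via Sampling} \label{sec:verification}

Sampling invariance is applied in \cite{FR10} to reduce dense-time
verification, in part, to discrete time.
The error affects that application, and the amendment repairs it.
In this section formulas are flat, and their finite endpoints are multiples of
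$\delta$.

\subsection{Under- and Over-Approximations}

The under-approximation of \cite{FR10} is $\etaR$, which we replace by
$\etaA$.
The over-approximation $\Ov$ is kept: it turns $\Un_{\langle l,u\rangle}$ into
$\UnM_{[l/\delta+1,u/\delta-1]}$ and $\Rl_{\langle l,u\rangle}$ into
$\Rl_{[l/\delta-1,u/\delta+1]}$, and likewise for the past.
Applying $\etaZ$ afterwards yields $\UnM_{(l,u)}$ and $\Rl_{[l,u]}$, so
$\etaZ[\Ov[\phi]]$ implies $\phi$.
Hence, for $b\in\NB_\delta$ and $a=\sigma_{\delta,z}[b]$,
Theorem~\ref{th:main} gives
\begin{equation} \label{eq:chain}
a\mdz\Ov[\phi] \quad\Longrightarrow\quad b\mdr\phi
\quad\Longrightarrow\quad a\mdz\etaA[\phi].
\end{equation}

\subsection{MTL Verification}

The next statement is the amended form of \cite[Proposition~26]{FR10}.

\begin{proposition}[Model approximations] \label{prop:verif}
Let $\phi_1$ describe a system and $\phi_2$ a requirement.
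\begin{enumerate}
\item If every discrete-time model of $\etaA[\phi_1]$ is a model of
$\Ov[\phi_2]$, then every model of $\phi_1$ in $\NB_\delta$ is a model of
$\phi_2$.
\item If some discrete-time model of $\Ov[\phi_1]$ is not a model of
$\etaA[\phi_2]$, then some model of $\phi_1$ in $\NB_\delta$ is not a model of
$\phi_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 is immediate from \eqref{eq:chain}.
So is part 2, provided each discrete-time behavior $a$ is the sampling of some
$b\in\NB_\delta$.
Choose a strictly increasing sequence $(\theta_k)_{k\in\ZZ}$ in $(0,1)$, and
let $b$ equal $a(k)$ on $[(k-1+\theta_{k-1})\delta,\,(k+\theta_k)\delta)$.
This interval contains $k\delta$ and is longer than $\delta$.
\end{proof}

\begin{example}[Unsoundness without the amendment]
Part 1 is false with $\etaR$ in place of $\etaA$.
Take $\delta=1$, $\phi_1=\pp\vee\Rl_{[0,\infty)}(\pp,\neg\pp)$, and
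$\phi_2=\pp\vee\Box_{[1,1]}\neg\pp$.
Over $\ZZ$, $\Rl_{[0,\infty)}(\pp,\neg\pp)$ fails at $k$ whenever $\pp$ holds
at some $m\ge k$, as the least such $m$ shows.
So every discrete-time model of $\etaR[\phi_1]=\phi_1$ is a model of
$\Ov[\phi_2]=\pp\vee\Box_{[0,2]}\neg\pp$.
Yet the behavior of Proposition~\ref{prop:false} is a model of $\phi_1$ and
violates $\phi_2$ at $0$.
\end{example}

\section{Related Work} \label{sec:related}

\subsection{Comparison with the Original Proof}

Sampling invariance is due to Furia and Rossi \cite{FR06,FR10}, and its use in
verification to Furia, Pradella, and Rossi \cite{FPR08a}.
Two ingredients of this paper come from that line of work.
First, \cite{FR10} observes that a non-Berkeley behavior keeps its current
value up to the previous or the next sampling instant, and uses this to move
the witness of an \emph{until}.
Our \emph{until} case of \eqref{eq:A} is that argument.
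Second, the under-approximation of \cite{FPR08a}, as presented in
\cite[Section~2.4]{FPR08b}, already translates \emph{release} into a matching
\emph{release}.
Our amended clause agrees with it except at distance $0$, where ours is
stronger.
Our counterexamples do not apply to that earlier translation.

The simplification comes from choosing the neighboring sampling instants once
and for all, as a monotone map, and applying this map to the instant of
evaluation as well as to the witnesses.
For inverse sampling, \cite{FR10} carries three assertions through the
induction: truth at a sampling instant, an alternative about what happens to
its right, and another about what happens to its left.
A separate argument on change points then joins adjacent sampling instants.
Implication \eqref{eq:B} replaces all of this.
Because it speaks of every real instant, it can also be applied under a
modality, which is why nesting costs nothing.
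By contrast, \cite[Section~3.4]{FR10} obtains inverse closure for nested
formulas only under additional hypotheses, among them ``shiftability''.
We know of no earlier simplification of the proof, and of no earlier report of
the error.

\subsection{Other Work on Dense and Discrete Time}

Monotone rounding of time is the basis of \emph{digitization}, introduced by
Henzinger, Manna, and Pnueli \cite{HMP92}.
There the timestamps of a timed word are rounded with one threshold, common to
all unit intervals.
The map of Lemma~\ref{lem:rounding} can be seen as a digitization whose
threshold is chosen by the behavior, separately in each unit interval.
Transferring a formula along a small distortion of time, at the price of
relaxing its bounds, is also an established idea: see Huang, Voeten, and
Geilen \cite{HVG03}, and Deshmukh, Majumdar, and Prabhu \cite{DMP15}.
Implication \eqref{eq:B} follows this pattern, with a distortion that
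collapses intervals to points.

Other transfer results rest on different hypotheses.
Fainekos and Pappas \cite{FP07} assume robust satisfaction and conditions on
the dynamics of the signal.
Roop et al.\ \cite{RCMAK26} consider signals that are constant between
consecutive ticks; for these the floor function is a rounding.
Imada et al.\ \cite{IWSH26} pass from discrete to continuous traces through an
infinitesimal time step.

Finally, Roohi and Viswanathan \cite{RV18} found a different problem with
\emph{release} over dense time: a commonly used semantics is not dual to that
of \emph{until}.
The semantics of \cite{FR10} does not have that defect.

\section{Conclusion} \label{sec:conclusion}

A non-Berkeley behavior is its own sampling composed with a monotone rounding
of time, and both halves of sampling invariance follow from this fact by short
inductions.
The inverse half holds as published and extends to all of MTL.
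The forward half needs a matching \emph{release}, because rounding can turn a
strict inequality between instants into an equality.
We have not re-examined the optimality theorems of \cite{FR10}, or its
extensions of the forward half to nested formulas; these should be revisited
with the amended adaptation.

\end{document}
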